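\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\hP}{\hat{\mathbb{P}}_{\alpha,T}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Mean square displacement of self-attracting paths]{A short proof of the
mean square displacement bound for self-attracting Brownian paths}
\author{Claude}
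\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bound of Betz, Schmidt and Sellke on the mean
square displacement of Brownian motion with an attractive pair potential. It
rests on Anderson's inequality and a second moment computation for a Poisson
process. It also removes the logarithmic factors and yields the optimal order.
\end{abstract}

\maketitle

\section{Introduction}

A Brownian path can be made to interact with itself by weighting Wiener measure
$\bbP$ on $C([0,T];\bbR^d)$ with a pair potential $W$. At coupling strength
$\alpha>0$ this gives the probability measure
\begin{equation}\label{eq:model}
\hP(\de x)\propto \e^{H(x)}\,\bbP(\de x),\qquad
H(x)=\alpha\int_0^T\!\!\int_0^T W(\|x_t-x_s\|,|t-s|)\,\de s\,\de t .
\end{equation}
If $W$ decreases in its first argument, the interaction is attractive. Its
effect is measured by the decay in $\alpha$ of the mean square displacement
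$m_T(\alpha)=\hP(\|x_T-x_0\|^2)$.

The question comes from the Fr\"ohlich polaron, where $d=3$, $W(r,t)=\e^{-t}/r$,
and the diffusion constant is the inverse of the effective mass. Mukherjee and
Varadhan \cite{MV20} represented the polaron measure by a point process of time
intervals. Sellke \cite{Se24} used Royen's Gaussian correlation inequality
\cite{Ro14} to bound the mass from below by $\alpha^4$, up to logarithms. The
logarithms were removed in \cite{BMSV}, and Brooks \cite{Br26} obtained the
sharp constant by analytic methods.

For continuous attractive potentials, which may have compact support, the main
theorem of Betz, Schmidt and Sellke \cite[Theorem 2.10]{BSS25} states that for
large $\alpha$
\begin{equation}\label{eq:BSS}
m_T(\alpha)\le O\Big(\frac{T\log(\alpha)^3}{\alpha}
+\Big(\frac{\alpha}{\log(\alpha)^3}\Big)^{-1/2}\Big).
\end{equation}
The difficulty is that such a potential exerts no force on large increments. To
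overcome it, they extend a decomposition of Gaussian measures from \cite{Se24}
to infinite dimensional product spaces, and split the path into good and bad
blocks of length about $1/\log\alpha$. The Gaussian correlation inequality then
reduces the good blocks to a quadratic model estimated in
\cite[Lemma 6.5]{Se24}.

This note gives a proof that needs none of these steps. Apart from elementary
facts about Gaussian vectors and Poisson processes, we use only Anderson's
inequality from 1955 and the Cameron--Martin formula for the Laplace transform
of the squared $L^2$ norm of Brownian motion. The outcome is stronger than
\eqref{eq:BSS}: we get $m_T(\alpha)\le C(T/\alpha+\alpha^{-1/2})$ for $T\ge1$.
We also find the optimal bound for $T<1$. It shows that \eqref{eq:BSS} needs a
correction when $T$ tends to zero too fast with $\alpha$; see
Remark~\ref{rem:comparison}.

The idea is as follows. Given the path, we sample a Poisson process of pairs of
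times. Given these pairs, the displacement is controlled by the effective
resistance of the wire $[0,T]$, with one extra resistor joining each pair. We
send a prescribed current through each resistor and let the wire carry whatever
is missing. The expected energy of this flow is the variance plus the squared
bias of a Poisson count.

Several ingredients are borrowed. The Poisson expansion and the variational
formula \eqref{eq:dirichlet} come from \cite{MV20}. Betz and Polzer \cite{BP22}
used the expansion for general potentials, together with Gaussian comparison.
Closest to our argument is \cite{BMSV}, where the intervals are also treated as
a Poisson process given the path. There they are linked into long chains, using
the FKG inequality and maximal functions; our flow makes chains unnecessary.
Discarding a monotone part of the potential and averaging increments between
neighbouring blocks are ideas from \cite{Se24,BSS25}. For gradient fields,
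Buchholz, Cotar and Schweiger \cite{BCS26} observed that a layer cake
decomposition lets classical convexity inequalities replace the Gaussian
correlation inequality.

Section~\ref{sec:results} contains the statements and a matching lower bound.
Two standard Gaussian lemmas are proved in Section~\ref{sec:gauss}, and the main
theorem in Section~\ref{sec:path}.

\section{Definitions and Results}\label{sec:results}

We write $x_{s,t}=x_t-x_s$ and $\mu(f)=\int f\,\de\mu$. The inner product and
norm of $L^2([0,T];\bbR)$ are $\la\cdot,\cdot\ra$ and $\|\cdot\|_2$.

\begin{definition}
Consider finite products and finite sums of the form
\begin{equation}\label{eq:finite}
F(x)=\prod_i f_i(\|x_{s_i,t_i}\|),\qquad q(x)=\sum_i c_i\|x_{s_i,t_i}\|^2,
\end{equation}
where $0\le s_i\le t_i\le T$, $c_i>0$, and the
$f_i\colon\bbR_{\ge0}\to\bbR_{\ge0}$ are non-increasing. Let $\cM$ be the set of
pointwise limits of uniformly bounded sequences of such products. Let $\cQ$ be
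the set of real-valued pointwise limits of sequences of such sums. For
$q\in\cQ$, define the probability measure
$\bbP_q(\de x)\propto\e^{-q(x)}\bbP(\de x)$.
\end{definition}

Note that $\cM$ is closed under finite products and that $0\in\cQ$.

\begin{example}\label{ex:riemann}
Let $U(r,s,t)$ be bounded from above and non-increasing in $r$. Suppose that
$(s,t)\mapsto U(\|x_{s,t}\|,s,t)$ is Riemann integrable on $[0,T]^2$ for every
continuous path $x$. Passing to Riemann sums shows that
$\exp\big(\int_0^T\!\int_0^T U(\|x_{s,t}\|,s,t)\,\de s\,\de t\big)$ belongs to
$\cM$.
\end{example}

Our first tool says that a weight from $\cM$ can only confine a Gaussian
measure.

\begin{lemma}\label{lem:anderson}
For $F\in\cM$ and $q,q'\in\cQ$,
\begin{align}
\bbP_q(F\e^{-q'})&\ge\bbP_q(F)\,\bbP_q(\e^{-q'}),\label{eq:corr}\\
\bbP_q(F\|x_{0,T}\|^2)&\le\bbP_q(F)\,\bbP_q(\|x_{0,T}\|^2).\label{eq:var}
\end{align}
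\end{lemma}

The second consists of the Dirichlet and Thomson principles for an electrical
network.

\begin{lemma}\label{lem:thomson}
Let $q$ be a finite sum as in \eqref{eq:finite}, and let $\chi_i$ be the
indicator function of $(s_i,t_i)$. Then, for any real numbers $a_i$,
\begin{align}
\frac1d\,\bbP_q(\|x_{0,T}\|^2)
&=\sup_{v\in L^2}\Big\{2\la1,v\ra-\|v\|_2^2-2\sum_i c_i\la\chi_i,v\ra^2\Big\}
\label{eq:dirichlet}\\
&\le\Big\|1-\sum_i a_i\chi_i\Big\|_2^2+\sum_i\frac{a_i^2}{2c_i}.
\label{eq:thomson}
\end{align}
\end{lemma}

We apply these to the following potentials.

\begin{assumption}\label{ass}
The function $W\colon\bbR_{\ge0}\times\bbR_{\ge0}\to\bbR$ is continuous, and
non-increasing in its first argument. There are $\rho,\delta,\kappa>0$ such that
$r\mapsto W(r,t)+\kappa r^2$ is non-increasing on $[0,\rho]$ whenever
$0\le t\le2\delta$.
\end{assumption}

An even function on $\bbR$ is quasi-concave exactly when it is non-increasing on
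$\bbR_{\ge0}$. So this is \cite[Assumption 2.9]{BSS25}, with
$\rho=2\varepsilon$ and $\kappa=C_{2\varepsilon}$, except that we do not ask for
a global upper bound on $W$. The bound $W(r,t)\le\max_{[0,T]}W(0,\cdot)$ for
$t\le T$ is automatic and suffices.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass} there is a constant $C=C(d,\rho,\delta,\kappa)$ such
that for all $\alpha>0$ and all $T>0$,
\[
m_T(\alpha)\le C\Big(\frac T\alpha+\ell\Big),\qquad\text{where}\quad
\ell=\min\Big\{T,\frac1{\sqrt{\alpha\min\{T,1\}}}\Big\}.
\]
In particular, $m_T(\alpha)\le C(T/\alpha+\alpha^{-1/2})$ for $T\ge1$.
\end{theorem}

Neither term can be improved in general. For the first term this was shown in
\cite[Proposition 2.11]{BSS25}, and we add a second test function to that
argument. The proof of Theorem~\ref{thm:main} does not use this result.

\begin{prop}\label{prop:lower}
If $W(r,t)=-r^2\e^{-t}$, then $m_T(\alpha)\ge\frac d9\max\{T/\alpha,\ell\}$ for
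all $\alpha\ge1$ and $T>0$.
\end{prop}

\begin{proof}
Here $\hP=\bbP_q$ with $q=-H$. Let $f\colon[0,T]\to\bbR$ be Lipschitz and
non-constant, with $f(0)=0$. Apply \eqref{eq:dirichlet} with $v=\theta f'$ to
Riemann sums for $q$, pass to the limit by dominated convergence, and optimize
over $\theta\in\bbR$. This gives
\[
\frac{m_T(\alpha)}d\ge\frac{f(T)^2}{\|f'\|_2^2+2q(f)},\qquad
q(f)=\alpha\int_0^T\!\!\int_0^T\e^{-|t-s|}(f(t)-f(s))^2\,\de s\,\de t .
\]
For $f(t)=t$ we have $q(f)\le4\alpha T$, so the quotient is at least
$T/(9\alpha)$. For $f(t)=\min\{t/\ell,1\}$ we have $\|f'\|_2^2=1/\ell$. Only
pairs with $\min\{s,t\}\le\ell$ contribute to $q(f)$, so
$q(f)\le4\alpha\ell\min\{T,1\}\le4/\ell$, and the quotient is at least $\ell/9$.
\end{proof}

\begin{remark}\label{rem:comparison}
Theorem~\ref{thm:main} implies \eqref{eq:BSS} uniformly in $\alpha\ge\e$ and
$T\ge\log(\alpha)^{-3}$. For large $\alpha$ this range contains any fixed $T>0$.
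It also contains all times treated in the proof in \cite{BSS25}, which takes $T$
to be a multiple of a block length of order $1/\log\alpha$. The statement there
is worded for $T>0$, but it cannot hold with a constant that is uniform as
$T\to0$. Indeed, at $T=\alpha^{-1/3}$ Proposition~\ref{prop:lower} gives
$m_T(\alpha)\ge\frac d9\alpha^{-1/3}$, while the right side of \eqref{eq:BSS} is
$O(\alpha^{-1/2}\log(\alpha)^{3/2})$. For such short times,
Theorem~\ref{thm:main} supplies the correct bound.
\end{remark}

\section{Proofs of Lemma \ref{lem:anderson} and Lemma \ref{lem:thomson}}
\label{sec:gauss}

Given finitely many intervals $(s_i,t_i)$, let $V\subseteq L^2([0,T];\bbR)$ be
spanned by their indicators $\chi_i$ and the constant $1$. Choose an orthonormal
basis $(v_m)$ of $V$, and set $z^k=\sum_m\big(\int v_m\,\de x^k\big)v_m$ for each
coordinate $x^k$ of the path. Then $x^k_{s_i,t_i}=\la\chi_i,z^k\ra$ and
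$x^k_{0,T}=\la1,z^k\ra$. Under $\bbP$, the vectors $z^1,\dots,z^d$ are
independent standard Gaussians in $V$. Hence under $\bbP_q$, with $q$ as in
\eqref{eq:finite}, they are independent centred Gaussians with covariance
$A_q^{-1}$, where $A_q$ is the symmetric operator on $V$ given by
\[
\la v,A_qv\ra=\|v\|_2^2+2\sum_i c_i\la\chi_i,v\ra^2 .
\]

\subsection{Proof of Lemma \ref{lem:anderson}}
We use Anderson's inequality \cite[Corollary 3]{An55}: if $\mu,\mu'$ are centred
Gaussian measures on a Euclidean space, and their covariances satisfy
$\Sigma'\le\Sigma$ as quadratic forms, then $\mu'(K)\ge\mu(K)$ for every convex
set $K=-K$.

By dominated convergence it suffices to prove \eqref{eq:corr} when $F$ is a
finite product and $q,q'$ are finite sums. Build $V$ from all intervals that
occur in them. Writing
$f_i(r)=\int_0^\infty\mathbf 1_{\{f_i(r)>y\}}\,\de y$ for each factor exhibits
$F$ as an integral of indicators of symmetric convex subsets of $V^d$. Since
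$A_{q+q'}^{-1}\le A_q^{-1}$, Anderson's inequality gives
$\bbP_{q+q'}(F)\ge\bbP_q(F)$, which is \eqref{eq:corr}.

For $q'=\theta\|x_{0,T}\|^2$, inequality \eqref{eq:corr} reads
$\bbP_q(F(1-\e^{-q'}))\le\bbP_q(F)\,\bbP_q(1-\e^{-q'})$. Dividing by $\theta$ and
letting $\theta\downarrow0$ gives \eqref{eq:var} by monotone convergence. \qed

\subsection{Proof of Lemma \ref{lem:thomson}}
The left side of \eqref{eq:dirichlet} equals
$\la1,A_q^{-1}1\ra=\sup_{v\in V}\{2\la1,v\ra-\la v,A_qv\ra\}$. Adding to $v$ a
component orthogonal to $V$ can only decrease the expression in
\eqref{eq:dirichlet}, so the supremum may be taken over $L^2$. With
$w=1-\sum_ia_i\chi_i$, that expression equals
\[
\big(2\la w,v\ra-\|v\|_2^2\big)
+\sum_i\big(2a_i\la\chi_i,v\ra-2c_i\la\chi_i,v\ra^2\big).
\]
Completing the square in each bracket gives \eqref{eq:thomson}. \qed

\section{Application on Path Space}\label{sec:path}

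We now prove Theorem~\ref{thm:main}. After decreasing $\delta$ we may assume
$\delta\le\min\{\rho^2,1\}$. Put
\[
\phi(r)=\max\{1-r^2/\rho^2,0\},\qquad\beta=\alpha\kappa\rho^2 .
\]
This choice makes both of the functions
\begin{equation}\label{eq:monotone}
r\mapsto\alpha W(r,t)-\beta\phi(r)\quad(0\le t\le2\delta),\qquad
r\mapsto\phi(r)\,\e^{r^2/\rho^2}
\end{equation}
non-increasing on $\bbR_{\ge0}$. For the first, apply Assumption~\ref{ass} on
$[0,\rho]$ and on $[\rho,\infty)$. For the second, note that $(1-y)\e^y$
decreases on $[0,1]$.

Partition $[0,T]$ into consecutive intervals $I_0,\dots,I_n$, with $n\ge1$ and
lengths $0<|I_j|\le\delta$. For $1\le j\le n$ define
\[
R_j=I_{j-1}\times I_j,\qquad\lambda_j=\beta|I_{j-1}||I_j|,\qquad
Y_j(x)=\beta\int_{R_j}\big(1-\phi(\|x_{s,t}\|)\big)\,\de s\,\de t .
\]
Then $0\le Y_j\le\lambda_j$. The rectangles $R_j$ are disjoint, and
$|t-s|\le2\delta$ on each of them. So \eqref{eq:monotone} and
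Example~\ref{ex:riemann} show that
\begin{equation}\label{eq:inM}
\e^{H},\quad\e^{H+Y_j},\quad\e^{H+Y_1+\dots+Y_n}\quad\text{belong to }\cM .
\end{equation}

Our Poisson process will have on average $\lambda_j-Y_j$ points in $R_j$. We
first check that the deficit $Y_j$ is at most of the order $\sqrt{\lambda_j}$ of
the Poisson fluctuations.

\begin{lemma}\label{lem:deficit}
For $1\le j\le n$ we have $\hP(Y_j^2)\le16d^2\lambda_j$.
\end{lemma}

\begin{proof}
As $Y_j\le\lambda_j$, we may assume $\lambda_j\ge1$. Let $u$ be the common
endpoint of $I_{j-1}$ and $I_j$. We have
$1-\phi(\|x_{s,t}\|)\le2\rho^{-2}(\|x_{s,u}\|^2+\|x_{u,t}\|^2)$, and both
intervals have length at most $\rho^2$. Hence
\[
Y_j\le q:=2\lambda_j\sum_{I\in\{I_{j-1},I_j\}}\frac1{|I|^2}
\int_I\|x_t-x_u\|^2\,\de t\in\cQ .
\]
By Brownian scaling and time reversal, under $\bbP$ the variable
$q/(2\lambda_j)$ is a sum of $2d$ independent copies of $\int_0^1b_t^2\,\de t$,
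where $b$ is a standard real Brownian motion. The Cameron--Martin formula
\cite[Chapter XI, (1.8)]{RY99} states that
$\exp(-\frac{a^2}2\int_0^1b_t^2\,\de t)$ has mean $(\cosh a)^{-1/2}$. Thus
$\bbP(\e^{-q})=\cosh(2\sqrt{\lambda_j})^{-d}\ge\e^{-2d\sqrt{\lambda_j}}$. Now
\eqref{eq:corr}, applied under $\bbP$ to $F=\e^{H+Y_j}$, gives
\[
\hP(\e^{Y_j})=\frac{\bbP(F)}{\bbP(F\e^{-Y_j})}
\le\frac{\bbP(F)}{\bbP(F\e^{-q})}\le\frac1{\bbP(\e^{-q})}
\le\e^{2d\sqrt{\lambda_j}} .
\]
By Markov's inequality, $\hP(Y_j>2d\sqrt{\lambda_j}+y)\le\e^{-y}$ for $y\ge0$.
Therefore $\hP(Y_j^2)^{1/2}\le2d\sqrt{\lambda_j}+\sqrt2\le4d\sqrt{\lambda_j}$.
\end{proof}

\begin{prop}\label{prop:partition}
For every partition as above,
\[
m_T(\alpha)\le2d\,(|I_0|+|I_n|)
+\frac{69d^3}{\kappa}\sum_{j=1}^n\frac1{\alpha|I_{j-1}||I_j|}.
\]
\end{prop}

\begin{proof}
Sample $x$ from $\hP$. Given $x$, let $\xi$ be a Poisson process on
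$R_1\cup\dots\cup R_n$ with intensity $\beta\phi(\|x_{s,t}\|)\,\de s\,\de t$.
Write $\bbE$ for the joint expectation.

\emph{Conditioning on the points.} Relative to the Poisson process with
intensity $\beta\,\de s\,\de t$ on the same set, the law of $\xi$ given $x$ has
density $\e^{Y_1+\dots+Y_n}\prod_{(s,t)\in\xi}\phi(\|x_{s,t}\|)$. By Bayes'
formula, the law of $x$ given $\xi$ is therefore proportional to
$F_\xi\,\bbP_{q_\xi}$, where
\[
q_\xi(x)=\rho^{-2}\sum_{(s,t)\in\xi}\|x_{s,t}\|^2,\qquad
F_\xi=\e^{H+Y_1+\dots+Y_n}\prod_{(s,t)\in\xi}
\phi(\|x_{s,t}\|)\,\e^{\|x_{s,t}\|^2/\rho^2}.
\]
By \eqref{eq:monotone} and \eqref{eq:inM} we have $F_\xi\in\cM$. So
\eqref{eq:var} gives
$\bbE[\|x_{0,T}\|^2\mid\xi]\le\bbP_{q_\xi}(\|x_{0,T}\|^2)$. We bound this by
\eqref{eq:thomson}, assigning the current $a_i=1/\lambda_j$ to every point of
$\xi$ in $R_j$. The expected number of such points is at most $\lambda_j$, so
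\begin{equation}\label{eq:energy}
\frac{m_T(\alpha)}d\le\int_0^T\bbE\Big[\Big(1-\sum_{j=1}^nN_j(u)\Big)^2\Big]\de u
+\frac{\rho^2}2\sum_{j=1}^n\frac1{\lambda_j},
\end{equation}
where $N_j(u)=\lambda_j^{-1}\,\#\{(s,t)\in\xi\cap R_j:s<u<t\}$.

\emph{Conditioning on the path.} Let $p_j(u)$ be the probability that
$S_{j-1}<u<S_j$, where $S_0,\dots,S_n$ are independent and $S_j$ is uniform on
$I_j$. Given $x$, the count $\lambda_jN_j(u)$ is Poisson, with mean between
$\lambda_jp_j(u)-Y_j$ and $\lambda_jp_j(u)\le\lambda_j$. Adding its variance and
its squared bias, and using Lemma~\ref{lem:deficit}, we obtain
\begin{equation}\label{eq:poisson}
\bbE\big[(p_j(u)-N_j(u))^2\big]\le\frac{\lambda_j+\hP(Y_j^2)}{\lambda_j^2}
\le\frac{17d^2}{\lambda_j}.
\end{equation}
Now write
\[
1-\sum_{j=1}^nN_j=\Big(1-\sum_{j=1}^np_j\Big)+\sum_{j=1}^n(p_j-N_j).
\]
The sum $\sum_jp_j(u)$ is the probability that $S_0<u<S_n$. So the first term
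takes values in $[0,1]$ and vanishes outside $I_0\cup I_n$. The term $p_j-N_j$
vanishes outside $I_{j-1}\cup I_j$, which has length at most $2\rho^2$. At each
$u$, at most two of these $n+1$ terms are non-zero. By $(a+b)^2\le2a^2+2b^2$ and
\eqref{eq:poisson}, the integral in \eqref{eq:energy} is thus at most
\[
2(|I_0|+|I_n|)+68d^2\rho^2\sum_{j=1}^n\frac1{\lambda_j}.
\]
The claim follows from $\rho^2/\lambda_j=1/(\kappa\alpha|I_{j-1}||I_j|)$.
\end{proof}

It remains to choose the partition.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Inequality \eqref{eq:var} with $q=0$ and $F=\e^H$ gives $m_T(\alpha)\le dT$. Put
$h=\min\{T,\delta\}/3$ and $\eta=(\alpha h)^{-1/2}$. We claim that
\begin{equation}\label{eq:final}
m_T(\alpha)\le C(d,\kappa)\big(\eta+T\min\{1,\eta^2/h^2\}\big).
\end{equation}
For $\eta\ge h$ this follows from $m_T(\alpha)\le dT$. For $\eta<h$, take
$|I_0|=|I_n|=\eta$. The remaining interval has length $T-2\eta\ge h$, so we can
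cut it into at most $T/h$ pieces with lengths in $[h,2h]$. Then
\[
\sum_{j=1}^n\frac1{\alpha|I_{j-1}||I_j|}
\le\frac2{\alpha\eta h}+\frac T{\alpha h^3}=2\eta+\frac{T\eta^2}{h^2},
\]
and Proposition~\ref{prop:partition} gives \eqref{eq:final}.

If $T\ge\delta$, then $T\eta^2/h^2=27T/(\alpha\delta^3)$. If $T<\delta$, then
$T\min\{1,\eta^2/h^2\}\le T\eta/h=3\eta$. Since $h\ge\delta\min\{T,1\}/3$, in
both cases
\[
m_T(\alpha)\le C\Big(\frac T\alpha+\frac1{\sqrt{\alpha\min\{T,1\}}}\Big).
\]
Together with $m_T(\alpha)\le dT$, this proves the theorem.
\end{proof}

\end{document}
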